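\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{THM:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\bigcirc}
\newcommand{\ii}{\,|\,}
\newcommand{\ri}{\mathbf{ri}}
\newcommand{\rbd}{\mathbf{rbd}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title{Directed Planar Trees and Flows of Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poirier and Tradler that directed planar trees index a cellular subdivision of the product of an associahedron and a simplex. A tree is recorded as a set of arrows in a polygon, and these sets turn out to be exactly the sign patterns of a flow of area. We obtain the original cells, in their original coordinates. The same observation gives a short proof of Pilaud's theorem that these complexes can be realized by simple convex polytopes.
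\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SEC:Introduction}

The faces of Stasheff's associahedron \cite{S} are indexed by planar trees whose edges all point toward one root. Trees with several outgoing leaves arise in the algebraic string operations of Tradler and Zeinalian \cite{TZ}. For a sequence $\alpha$ of $n$ incoming and outgoing labels, $k$ of them outgoing, Poirier and Tradler \cite{PT1} attached a convex set $Z_T$ to each member $T$ of the corresponding set $\mathcal T_\alpha$ of directed planar trees. They showed that these sets form a cell complex $Z_\alpha$, the \emph{assocoipahedron}, and later deduced that the dioperad of associative algebras with a co-inner product is Koszul \cite{PT2}.

In this note, we give a short proof of their main result \cite[Theorem 3.10]{PT1}, including the description of the cells and their boundaries. The notation is recalled in Section \ref{SEC:Realization}.

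\begin{mainthm}
The sets $Z_T$, for $T\in\mathcal T_\alpha$, are the closed cells of a regular cell complex on $Z_\alpha$. The space $Z_\alpha\subseteq\R^n\times\R^k$ is the product of an associahedron $K_{n-1}$ and a simplex $\Delta^{k-1}$, and the complex subdivides the product of their natural cell structures. Moreover, $Z_T=K_T\times\Delta_T$, and the boundary of $Z_T$ is the union of the cells of the proper edge expansions of $T$.
\end{mainthm}

The idea is as follows. A point of the associahedron selects a dissection of a polygon. Let each region of the dissection emit its own area, and let a point of the simplex prescribe how much leaves through each outgoing side. The directions of the resulting flow form a tree of $\mathcal T_\alpha$ (Lemma \ref{LEM:point-to-tree}), and every tree occurs (Lemma \ref{LEM:tree-to-point}). Once trees are written as sets of arrows, so that edge expansion is inclusion, the theorem follows from these two facts by elementary convexity. As in \cite{PT1}, we take the face structure of the ordinary associahedron from \cite{GKZ}.

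We use no result of \cite{PT1}, but we owe several ideas to it. Our inequalities are those of their auxiliary space $\Lambda_T$. Moving area along edges occurs in the proof of their Lemma 3.7, and reading a tree from signs occurs in the proof of their Lemma 3.9. The simplification lies in the encoding of trees and in the order of the argument. Poirier and Tradler first match the inequalities with the convex hulls, by constructing a homeomorphism from a product of simplices together with its recursive inverse. They then prove the product formula and determine the boundaries case by case. We need just one point in each cell. This gives the complex at once, and the convex hulls come last, because a polytope of positive dimension is the convex hull of its boundary. The homeomorphism, the separate proof of the product formula, the boundary cases, and the formalism of essential spines are no longer needed.

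We know of two other approaches. Pilaud \cite{P} realizes the poset $\mathcal T_\alpha$ by a face of a simple polytope. He builds a simplicial complex and a fan from a larger family of trees, and verifies the wall-crossing inequalities of the fan. Our sets of arrows are in the spirit of his complex. Takeda \cite{T} describes a dual decomposition of a space of Strebel differentials, which gives another proof of contractibility. Both work in spaces other than $K_{n-1}\times\Delta^{k-1}$. In Section \ref{SEC:Polytope}, which is not needed for the main theorem, we derive Pilaud's result on assocoipahedra from the same two lemmas.

\section{Preliminaries on Trees and Arrows}\label{SEC:Trees}

In this section, we recall the trees of \cite{PT1} and rewrite them as sets of arrows. Fix a sequence $\alpha$ of $n\geq3$ labels, each incoming ``$\ii$'' or outgoing ``$\oo$'', of which $k\geq1$ are outgoing. (The only other sequence admitting a tree is $(\oo\oo)$. It admits just one, and $Z_{(\oo\oo)}$ is a point by definition.)

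\begin{defn}\label{DEF:tree}
An \emph{$\alpha$-tree} is a directed planar tree with a chosen leaf, subject to three conditions. The leaves, read clockwise from the chosen one, spell $\alpha$, where a leaf is outgoing if its edge points toward it. Each interior vertex (that is, each non-leaf) has an outgoing edge. Each bivalent vertex has two outgoing edges. We write $\mathcal T_\alpha$ for the set of $\alpha$-trees.

We call $T'$ an \emph{edge expansion} of $T$ if contracting some set of interior edges of $T'$ gives $T$, and a \emph{proper} one if $T'\neq T$. A tree with no proper edge expansion is \emph{maximally expanded}. The set of maximally expanded edge expansions of $T$ is written $\max(T)$.
\end{defn}

Two bivalent vertices are never adjacent. Contracting an interior edge $u\to u'$ therefore creates a vertex of valence at least three, which inherits the outgoing edges of $u'$. So the result is again an $\alpha$-tree.

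\begin{defn}\label{DEF:arrows}
Fix a convex polygon $Q$ with vertices $q_1,\dots,q_n$, no three collinear, and label its sides clockwise by $\alpha$, starting from $\overline{q_nq_1}$. The sides labeled $\oo$ are the \emph{outputs}, numbered $1,\dots,k$. A \emph{dissection} $S$ is a set of pairwise non-crossing diagonals. It cuts $Q$ into \emph{regions}.

A \emph{gate} is a diagonal or an output, and the \emph{gates of $S$} are the diagonals in $S$ together with all outputs. An \emph{arrow} $a$ is a gate with a direction of crossing it. We write $\bar a$ for the opposite arrow, and $o_i$ for the arrow leaving $Q$ through output $i$. A member $a$ of a set of arrows is \emph{two-way} if $\bar a$ is also a member, and \emph{one-way} otherwise.
\end{defn}

Let $T$ be an $\alpha$-tree. Forgetting directions and smoothing the bivalent vertices gives the dual tree of a unique dissection $S_T$, with one vertex in each region and one leaf outside each side. Across each gate of $S_T$, the tree $T$ has either one edge or a pair of edges leaving a bivalent vertex. We record their directions as one arrow or two opposite arrows, and call the resulting set $A(T)$. Across each incoming side there is a single inward edge, which we need not record.

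\begin{lem}\label{LEM:arrows}
The map $T\mapsto A(T)$ is a bijection from $\mathcal T_\alpha$ to the sets $A$ of arrows such that:
\begin{enumerate}
\item\label{A1} the diagonals crossed by arrows of $A$ form a dissection,
\item\label{A2} $o_1,\dots,o_k\in A$, and
\item\label{A3} each region has an \emph{exit}, that is, a one-way arrow of $A$ leaving it.
\end{enumerate}
Furthermore, $T'$ is an edge expansion of $T$ if and only if $A(T')\supseteq A(T)$.
\end{lem}
\begin{proof}
Reversing the construction turns a set satisfying \eqref{A1} and \eqref{A2} into a unique directed planar tree whose leaves spell $\alpha$ and whose bivalent vertices have two outgoing edges. The edges leaving the vertex of a region are exactly the exits of that region. Thus \eqref{A3} is the remaining condition of Definition \ref{DEF:tree}.

The interior edges correspond to the arrows other than the $o_i$, and contracting one deletes its arrow and no other. Indeed, if the arrow is one-way, its diagonal disappears. If it is two-way, the opposite edge remains as the only edge across the gate. The last claim follows, since a tree is determined by its arrows.
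\end{proof}

From now on we identify $T$ with $A(T)$. For example, the corolla is $\{o_1,\dots,o_k\}$.

\begin{lem}\label{LEM:maximal}
If $M$ is maximally expanded, then each region of $S_M$ is a triangle with exactly one exit.
\end{lem}
\begin{proof}
Let $a$ be an exit of a region. If the region has a second exit, we may add $\bar a$ to $M$. If it is not a triangle, we may cut it by a diagonal and add the arrow across that diagonal which points into the part with exit $a$. Both moves preserve \eqref{A1}--\eqref{A3}.
\end{proof}

\section{Geometric Realization by Flows of Area}\label{SEC:Realization}

In this section, we define the sets $Z_T$, prove the two lemmas on flows, and deduce the main theorem. We write $\ri$ and $\rbd$ for relative interior and relative boundary, and use the following elementary facts about a nonempty convex polytope $C$; see e.g.\ \cite{Z}.
\begin{itemize}
\item[(P1)] Suppose that $C$ is defined by finitely many affine equations and weak inequalities. If some point of $C$ satisfies all the inequalities strictly, then the set of such points is $\ri(C)$.
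\item[(P2)] $C$ is a closed ball with boundary $\rbd(C)$, and any convex subset of $\rbd(C)$ has smaller dimension than $C$. If $\rbd(C)$ is empty, then $C$ is a point. Otherwise $C=\conv(\rbd(C))$.
\end{itemize}

\begin{defn}\label{DEF:secondary}
For a triangulation $t$ of $Q$, let $v_t\in\R^n$ have as its $j$th coordinate the total area of the triangles of $t$ at $q_j$. For a dissection $S$, put $F_S:=\conv\{v_t: t\supseteq S\}$. The \emph{secondary polytope} of $Q$ is $K_Q:=F_\varnothing$.
\end{defn}

By \cite[Chapter 7, Sections 2 and 3.B]{GKZ}, $K_Q$ realizes the associahedron $K_{n-1}$. That is, it has dimension $n-3$, its nonempty faces are the $F_S$, and $F_{S'}\subseteq F_S$ if and only if $S'\supseteq S$. So each $v\in K_Q$ determines a dissection $S(v)$ with
\begin{equation}\label{EQN:associahedron}
v\in F_S\iff S(v)\supseteq S,\qquad\qquad v\in\ri(F_S)\iff S(v)=S.
\end{equation}
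Our aim is the analogue of \eqref{EQN:associahedron} for $\alpha$-trees.

\begin{defn}\label{DEF:cells}
A \emph{route} of $T$ starts in a region of $S_T$ and follows exits until it leaves $Q$ through an output. A diagonal separates $Q$ and exits are one-way, so following exits never leads back to an earlier region. Hence there are finitely many routes, and by \eqref{A3} every exit is the first step of one. Share the area of each region equally among the routes starting there. Let $w_T\in\R^k$ have as its $i$th coordinate the total share of the routes ending at output $i$.

For maximally expanded $M$, write $v_M:=v_{S_M}$. Then define
\begin{gather*}
K_T:=\conv\{v_M: M\in\max(T)\},\qquad \Delta_T:=\conv\{w_M: M\in\max(T)\},\\
Z_T:=\conv\{(v_M,w_M): M\in\max(T)\}.
\end{gather*}
Finally, let $\Delta_Q$ be the set $\Delta_T$ of the corolla, and put $Z_\alpha:=K_Q\times\Delta_Q$.
\end{defn}

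These are the spaces of \cite[Definitions 3.2 and 3.5]{PT1}. Indeed, by Lemma \ref{LEM:maximal}, exactly one route of $M$ starts in each triangle. Cutting $Q$ along the two-way gates sorts the triangles by the output they reach, so $w_M$ lists the areas of the pieces, with $0$ for a two-way output. This is how $w_M$ is defined there.

\begin{defn}\label{DEF:flow}
Let $\Delta:=\{x\in\R^k: x_i\geq0,\ \sum_i x_i=\area(Q)\}$. A part of $Q$ or an output is \emph{ahead} of an arrow $a$ if it lies on the side of the gate toward which $a$ points. Here an output is regarded as lying just outside $Q$. Thus output $i$ alone is ahead of $o_i$, while $Q$ and all other outputs are ahead of $\bar o_i$. The \emph{flow} along $a$ is the affine function
\[
f_a(x):=\sum_{i\text{ ahead of }a}x_i\ -\ \area(\text{part of $Q$ ahead of $a$}).
\]
We have $f_{o_i}(x)=x_i$, and $f_{\bar a}(x)=-f_a(x)$ whenever $\sum_ix_i=\area(Q)$. For a dissection $S$ and a point $x\in\Delta$, put
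\[
T(S,x):=\{a: a\text{ crosses a gate of $S$, and }f_a(x)\geq0\}.
\]
The one-way arrows of this set are those with $f_a(x)>0$.
\end{defn}

\begin{lem}\label{LEM:point-to-tree}
The set $T(S,x)$ is an $\alpha$-tree with dissection $S$.
\end{lem}
\begin{proof}
The set contains an arrow across every gate of $S$, since $f_{\bar a}(x)=-f_a(x)$, and it contains $o_i$, since $x_i\geq0$. Now fix a region $R$, and let $a$ run over all arrows leaving $R$ through gates on its boundary. Each output and each region other than $R$ is ahead of exactly one such $a$, and $R$ is ahead of none. Hence
\[
\sum_a f_a(x)=\area(Q)-\big(\area(Q)-\area(R)\big)=\area(R)>0.
\]
Some term is therefore positive, and its arrow is an exit of $R$.
\end{proof}

\begin{lem}\label{LEM:tree-to-point}
For every $\alpha$-tree $T$, we have $w_T\in\Delta$ and $T(S_T,w_T)=T$.
\end{lem}
\begin{proof}
The shares of the routes are positive and add up to $\area(Q)$, so $w_T\in\Delta$. Let $a\in T$. By definition, $f_a(w_T)$ is the share of the routes ending ahead of $a$, minus the share of those starting ahead of $a$. Routes that do both cancel, so
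\[
f_a(w_T)=(\text{share of routes using }a)-(\text{share of routes using }\bar a).
\]
No route uses $\bar a$, because $a\in T$. If $a$ is two-way, no route uses $a$ either, and $f_a(w_T)=0$. If $a$ is one-way, then by \eqref{A2} it is none of the $\bar o_i$, so it is an exit of a region. It then begins a route, and $f_a(w_T)>0$. Thus $T(S_T,w_T)$ and $T$ agree at every gate of $S_T$.
\end{proof}

\begin{ex}
Let $\alpha=(\oo\ii\oo\ii)$, and let $Q$ be a square of area $2$. Both $K_Q$ and $\Delta$ are segments. Across either diagonal, the flow toward output $1$ is $x_1-1$. Over each endpoint of $K_Q$, the tree therefore changes at the midpoint of $\Delta$, where the diagonal is two-way. These two extra vertices turn the rectangle $K_Q\times\Delta$ into the hexagon of \cite[Example 3.4]{PT1}.
\end{ex}

\begin{thm}\label{THM:main}
The sets $Z_T$, for $T\in\mathcal T_\alpha$, are the closed cells of a regular cell complex on $Z_\alpha$. The space $Z_\alpha\subseteq\R^n\times\R^k$ is the product of an associahedron $K_{n-1}$ and a simplex $\Delta^{k-1}$, and the complex subdivides the product of their natural cell structures. Moreover, $Z_T=K_T\times\Delta_T$, and the boundary of $Z_T$ is the union of the cells of the proper edge expansions of $T$.
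\end{thm}
\begin{proof}
By Lemma \ref{LEM:point-to-tree}, each point $z=(v,x)$ of $K_Q\times\Delta$ determines an $\alpha$-tree $\tau(z):=T(S(v),x)$. For $T\in\mathcal T_\alpha$, consider the polytopes
\[
\Lambda_T:=\{x\in\Delta: f_a(x)\geq0\text{ for all }a\in T\},\qquad C_T:=F_{S_T}\times\Lambda_T.
\]
Since $T$ contains the $o_i$, the set $\Lambda_T$ is defined in the hyperplane $\sum_ix_i=\area(Q)$ by the equations $f_a=0$ for two-way $a\in T$ and the inequalities $f_a\geq0$ for one-way $a\in T$. Its points satisfying these inequalities strictly are the $x\in\Delta$ with $T(S_T,x)=T$. By Lemma \ref{LEM:tree-to-point} there is such a point, so by (P1) these points form $\ri(\Lambda_T)$. In particular, $C_T$ is nonempty. Together with \eqref{EQN:associahedron}, this gives
\begin{equation}\label{EQN:key}
z\in C_T\iff\tau(z)\supseteq T,\qquad\qquad z\in\ri(C_T)\iff\tau(z)=T.
\end{equation}

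It follows that the sets $\ri(C_T)$ partition $K_Q\times\Delta$, and that
\begin{equation}\label{EQN:boundary}
\rbd(C_T)=\{z:\tau(z)\supsetneq T\}=\bigcup_{T'\supsetneq T}C_{T'}.
\end{equation}
By (P2), the $C_T$ are finitely many closed balls, each bounded by a union of balls $C_{T'}$ of smaller dimension. So they form a regular cell complex on $K_Q\times\Delta$. The tree $\tau(v,x)$ determines $S(v)$, and it determines which coordinates of $x$ vanish, since $x_i=0$ exactly when $\bar o_i\in\tau(v,x)$. Hence each open cell lies in a single open face of $K_Q\times\Delta$, and the complex subdivides the product.

It remains to see that $C_T=Z_T$, which we do by downward induction on the number of arrows. If $T$ is maximally expanded, then \eqref{EQN:boundary} is empty. So $C_T$ is a point, and this point is $(v_T,w_T)$ by Lemma \ref{LEM:tree-to-point}. Otherwise \eqref{EQN:boundary} is nonempty, and
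\[
C_T=\conv\big(\rbd(C_T)\big)=\conv\Big(\bigcup_{T'\supsetneq T}Z_{T'}\Big)=Z_T,
\]
because $\max(T)$ is the union of the sets $\max(T')$. Projecting to the two factors gives $K_T=F_{S_T}$ and $\Delta_T=\Lambda_T$, so $Z_T=K_T\times\Delta_T$. For the corolla we get $\Delta_Q=\Delta$, and thus $Z_\alpha=K_Q\times\Delta$.
\end{proof}

The dimensions of the cells can be read off as well.

\begin{cor}
If $T$ has $m$ interior edges, then $\dim Z_T=n+k-4-m$.
\end{cor}
\begin{proof}
Let $M\in\max(T)$. By Lemma \ref{LEM:maximal}, it has $n-3+k$ gates, of which $n-2$ are one-way. So it has $2(n-3+k)-(n-2)-k=n+k-4$ interior edges. Contract them one at a time, passing through $T$. The dimension of the cell rises at every step, from $0$ at the start to $\dim Z_\alpha=n+k-4$ at the end. It therefore rises by exactly one each time.
\end{proof}

\begin{rem}
The proof uses only the face structure of $K_Q$ and the fact that area is positive and additive on subpolygons. We may therefore replace $K_Q$ by Loday's associahedron \cite{L}, and the area of the subpolygon with vertex indices $j_0<\dots<j_p$ by
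\[
\tfrac12\Big((j_p-j_0)^2-\sum_{r=1}^p(j_r-j_{r-1})^2\Big).
\]
This is positive, and it is additive because a diagonal contributes opposite terms to the two pieces it separates. On a triangle it is Loday's weight $(j_1-j_0)(j_2-j_1)$. This supplies the cell structure for the variant proposed in \cite[Remark 3.12]{PT1}.
\end{rem}

\section{Realization by a Simple Polytope}\label{SEC:Polytope}

In this section, we recover Pilaud's theorem \cite{P} that the assocoipahedron is combinatorially a simple polytope. In $Z_\alpha$, two cells may lie in the same facet of $K_Q\times\Delta$. We separate them by bending that facet along the locus where the flow vanishes.

\begin{defn}
For a diagonal $d$, choose an affine function $\ell_d$ which is nonnegative on $K_Q$ and vanishes there exactly on the facet $F_{\{d\}}$. For an output $d$, put $\ell_d:=0$. Given $\varepsilon>0$, let $P_\varepsilon$ be the set of points $(v,x)$ in the affine hull of $K_Q\times\Delta$ such that
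\begin{equation}\label{EQN:bent}
\ell_d(v)\geq\varepsilon f_a(x)\qquad\text{for each arrow $a\notin\{o_1,\dots,o_k\}$, with gate $d$.}
\end{equation}
\end{defn}

The inequality of $\bar o_i$ says that $x_i\geq0$. The two inequalities at a diagonal $d$ say that $\ell_d(v)\geq\varepsilon g_d(x)$, where $g_d:=|f_a|$ for either arrow $a$ across $d$. So $P_\varepsilon$ is a polytope inside $K_Q\times\Delta$.

\begin{prop}
For all sufficiently small $\varepsilon>0$, the polytope $P_\varepsilon$ is simple, and its poset of nonempty faces is isomorphic to the poset of cells of $Z_\alpha$.
\end{prop}
\begin{proof}
The \emph{tight set} of a point of $P_\varepsilon$ is the set of arrows for which \eqref{EQN:bent} is an equality. As for any system of inequalities defining a polytope, the poset of nonempty faces is the poset of tight sets under reverse inclusion. We show that the tight sets are exactly the sets $T\setminus\{o_1,\dots,o_k\}$ with $T\in\mathcal T_\alpha$.

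Let $(v,x)\in P_\varepsilon$, and let $S$ be the set of diagonals with $\ell_d(v)=\varepsilon g_d(x)$. If $d$ and $d'$ cross, their facets are disjoint, so $\ell_d+\ell_{d'}$ has a positive minimum on $K_Q$. The $g_d$ are bounded on $\Delta$, so $S$ is a dissection once $\varepsilon$ is below a bound independent of $(v,x)$. The inequality of $a$ is tight exactly when $a$ crosses a gate of $S$ and $f_a(x)\geq0$. The tight set is thus $T(S,x)\setminus\{o_1,\dots,o_k\}$, which has the required form by Lemma \ref{LEM:point-to-tree}.

Conversely, let $T\in\mathcal T_\alpha$, and choose $v\in\ri(F_{S_T})$. The face $F_{S_T}$ has codimension $|S_T|$ in $K_Q$ and lies on exactly $|S_T|$ facets, so the normals of these facets are linearly independent. Hence there is a vector $u$ parallel to $K_Q$ with $\ell_d(v+\varepsilon u)=\varepsilon g_d(w_T)$ for all $d\in S_T$ and all $\varepsilon$. Every other diagonal has $\ell_d(v)>0$, and so $\ell_d(v+\varepsilon u)>\varepsilon g_d(w_T)$ for small $\varepsilon$. The point $(v+\varepsilon u,w_T)$ then lies in $P_\varepsilon$, and by Lemma \ref{LEM:tree-to-point} its tight set is $T\setminus\{o_1,\dots,o_k\}$. As there are finitely many trees, one bound on $\varepsilon$ serves for all of them.

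Finally, any set of interior edges of a tree can be contracted. So the faces containing a given vertex form a Boolean lattice, which means that $P_\varepsilon$ is simple.
\end{proof}

\end{document}
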